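\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tc}{{\cal T}_{\rm c}}
\newcommand{\Tsc}{{\cal T}_{\rm sc}}
\newenvironment{pf}{\noindent{\bf Proof}\hspace{0.5cm}}{\hfill$\Box$\vskip 0.4cm}

\begin{document}
\begin{center}
{\large\bf Exceptional Times for Anderson Localization\\ on the Lattice and on the Regular Tree}
\vskip 0.6cm
\begin{minipage}{120mm}
{\small The Anderson model is the sum of the adjacency operator of a graph and an i.i.d.\ potential. In the localized regime its spectrum is almost surely pure point. We let the values of the potential evolve as independent Ornstein-Uhlenbeck processes, show that localization breaks down at exceptional times, and find the Hausdorff dimension of the set of these times. It is $1/2$ on $\Z^d$ for every $d$. On the regular tree it is $(1+s)/2$, where $s\in(0,1)$ is the critical exponent for summability of the fractional moments of the Green function. The proofs rely on fractional Dirichlet forms, the Schwarz-Pick inequality and a count of resonances.}
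\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The Anderson model was proposed in \cite{An} to explain the absence of diffusion in a disordered medium. Let $X$ be either $\Z^d$, $d\ge1$, or the regular tree of degree $K+1$, $K\ge2$. Fix a vertex $o$, write $|x|$ for the graph distance from $o$ to $x$, and let $A$ be the adjacency operator on $\ell^2(X)$. Each $V$ in the product space $\Omega=\R^X$ defines a self-adjoint operator $H=A+V$, with Green function
$$G(x,y;z)=\langle\delta_x,(H-z)^{-1}\delta_y\rangle,\quad \im z>0.$$
We take the $V_x$ to be independent centered Gaussian variables with variance $\lambda^2>0$, and denote their density by $\rho$. For almost every real $E$, the boundary value $G(x,y;E):=G(x,y;E+i0)$ exists almost surely. Set
$$\Phi_n(s,E)=\sum_{|x|=n}\E|G(o,x;E)|^s,\quad 0<s<1.$$

Throughout, $I$ is a bounded open interval on which the fractional moment condition for localization holds. That is, for some $\sigma\in(0,1)$ and $C,c>0$,
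\begin{equation}\label{FM}
\Phi_n(\sigma,E)\le Ce^{-cn}\quad\mbox{for all $n\ge0$ and a.e.\ }E\in I.
\end{equation}
This is the case for large $\lambda$ and at large energies (cf.\ \cite{AM,Ai,AW2}). The extent of the localized regime on the tree is studied in \cite{AW1,AL}. Under (\ref{FM}) the spectrum of $H$ in $I$ is almost surely pure point. Define
\begin{equation}\label{sI}
s(I)=\inf\Big\{s\in(0,1):\ \mathop{\rm ess\,sup}_{E\in I}\sum_{n\ge0}\Phi_n(s,E)<\infty\Big\}\le\sigma .
\end{equation}

The law of $V$ is the symmetric measure of a diffusion $(V(t))_{t\ge0}$ on $\Omega$, whose coordinates are independent stationary solutions of
$$dV_x(t)=-V_x(t)\,dt+\sqrt2\,\lambda\,dB_x(t).$$
Put $H(t)=A+V(t)$. Let $\Tc(I)$ be the set of times $t$ at which some spectral measure of $H(t)$ has a non-zero continuous part in $I$. Let $\Tsc(I)\subset\Tc(I)$ be the set of times at which the spectrum of $H(t)$ contains $I$ and is purely singular continuous there. Both sets have Lebesgue measure zero. To ask whether they are empty is to ask whether localization holds quasi-everywhere in the sense of Fukushima \cite{Fu}, or whether it is dynamically stable in the spirit of \cite{BHPS}.

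Localization is known to be fragile under perturbations of rank one. Gordon \cite{Go} and del Rio, Makarov and Simon \cite{DMS} proved that varying the potential at one site produces singular continuous spectrum for a dense $G_\delta$ set of values. In \cite{DJLS} this set is shown to have Hausdorff dimension zero for the localized model on $\Z^d$. De Roeck, Elgart and Fraas \cite{DEF} pointed out the lack of results beyond rank one, and proved that eigenvectors hybridize along certain smooth families of one dimensional operators. For a potential that moves randomly at all sites, the existence and the size of the set of exceptional times have, to our knowledge, remained open.

We prove that on both graphs, almost surely,
$$\dim\Tc(I)=\frac{1+s(I)}2,$$
where $\dim$ denotes Hausdorff dimension. Section 2 gives the upper bound, and reduces the lower bound to a porosity property of a set of energies by means of a Dirichlet form. On $\Z^d$ this yields the value $1/2$, for $\Tsc(I)$ as well as for $\Tc(I)$. We also show there that the spectral measures in $I$ are zero dimensional at all times. The tree is treated in Section 3. Here $s(I)>0$, and the lower bound requires a count of the resonances carried by the rare paths along which the Green function decays slowly. The article closes with the asymptotics of the dimension at large disorder.

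\section{Lattice Model}

All statements of this section that precede Theorem \ref{lattice} are valid on both graphs. The letters $C,c$ denote positive constants that may change from line to line.

Let $\mu_x$ be the spectral measure of $H$ and $\delta_x$. Let $\nu_x$ be the spectral measure of the restriction of $H$ to $X\setminus\{x\}$ and the vector $A\delta_x$. We use three known facts, of which the first two also hold on subgraphs of $X$.

\medskip
\noindent (a) (Cf.\ \cite{SW,AW2}.) The ratio $G(y,x;z)/G(x,x;z)$ does not depend on $V_x$, and
\begin{equation}\label{rank1}
\frac1{G(x,x;z)}=V_x-z-\int\frac{\nu_x(dy)}{y-z}.
\end{equation}
If the other coordinates are fixed, then $\int_\R\mu_x(B)\,dV_x$ equals the Lebesgue measure $|B|$ for every Borel set $B$.

\noindent (b) (Simon and Wolff \cite{SW}.) Suppose that for a.e.\ $E\in I$ the equation $(H-E)u=\delta_x$ has almost surely a solution in $\ell^2$. Then $\mu_x$ is almost surely pure point in $I$. By (\ref{FM}), $G(\cdot,x;E)$ is such a solution.

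\noindent (c) Almost surely the spectrum of $H$ is $\R$ (cf.\ \cite{AW2}) and the measures $\mu_x$ are mutually equivalent (Jak\v si\'c and Last \cite{JL}). Hence each of them has support $\R$.
\medskip

For an atom $E$ of $\mu_o$, let $w_E$ be its mass and $P_E$ the eigenprojection. We start with a version of Aizenman's bound on eigenfunction correlators \cite{Ai}.

\begin{pro}\label{corr}
For $0<s<1$ there is a constant $C$ such that, for all $x$,
\begin{equation}\label{cor1}
\E\sum_{E\in I}w_E^{s/2-1}P_E(x,o)^2\le C\int_I\E|G(o,x;E)|^s\,dE,
\end{equation}
where the sum runs over the atoms of $\mu_o$. Consequently,
\begin{equation}\label{cor2}
\E\sum_{E\in I}w_E^{s/2}\le C\int_I\sum_n\Phi_n(s,E)\,dE.
\end{equation}
\end{pro}

\begin{pf}
Let $g(E)$ and $\Sigma(E)$ be the boundary values of $G(o,x;z)/G(x,x;z)$ and $V_x-1/G(x,x;z)$. Let $B$ be the set of $E\in I$ at which both exist and $\Sigma(E)$ is real. None of these objects depends on $V_x$. An atom $E\in I$ of $\mu_x$ lies in $B$, with $\Sigma(E)=V_x$ and $g(E)=P_E(x,o)/P_E(x,x)$. Since $P_E(x,o)^2\le w_EP_E(x,x)$ and $P_E(x,x)\le1$, each non-zero term in (\ref{cor1}) is at most $P_E(x,x)|g(E)|^s$. By (a), the average of the sum over $V_x$ is therefore at most
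$$\int_B\rho(\Sigma(E))|g(E)|^s\,dE.$$
Now $\rho(a)\le C\int|v-a|^{-s}\rho(v)\,dv$ for all real $a$, and $G(o,x;E)=g(E)/(V_x-\Sigma(E))$. This gives (\ref{cor1}). Summing over $x$ and using $\sum_xP_E(x,o)^2=w_E$, we get (\ref{cor2}).
\end{pf}

To detect continuous spectrum we use the defect in the Schwarz-Pick inequality for $G(o,o;\cdot)$. The relation between this defect and angular derivatives is studied in \cite{GKMR,IU}. The criterion needed here is proved directly.

\begin{thm}\label{upper}
Almost surely, $\dim\Tc(I)\le(1+s(I))/2$.
\end{thm}

\begin{pf}
Fix $s$ for which the essential supremum in (\ref{sI}) is finite. By homogeneity of $X$ and countable stability of the dimension, it suffices to consider the times in a bounded interval $[0,T]$ at which $\mu=\mu_o$ has a continuous part in a compact interval $I_1\subset I$. Choose a compact interval $I_2\subset I$ with $I_1$ in its interior. Write $G(z)=G(o,o;z)$ and, for $z=E+i\eta$ with $0<\eta\le1$, define
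$$\Delta(z)=\im G(z)-\eta|G'(z)|,\qquad D_\eta=\int_{I_2}\Delta(E+i\eta)\,dE.$$
Then
\begin{equation}\label{Delta}
\Delta(z)=\eta\min_{|\omega|=1}\int\Big(\frac1{|y-z|^2}-{\rm Re}\frac{\omega}{(y-z)^2}\Big)\mu(dy),
\end{equation}
and the integrand is non-negative. In what follows $\eta$ runs through the sequence $2^{-k}$.

We first show that, for any $V$,
\begin{equation}\label{crit}
\sum_kD_{2^{-k}}<\infty\quad\Longrightarrow\quad\mu\mbox{ is pure point in }I_1.
\end{equation}
Let $J_j=[j\eta,(j+1)\eta)$, $E\in J_j$ and $4\le|j-j'|\le8$. The number $\tau=(y-E)/\eta$ satisfies $|\tau|\le1$ for $y\in J_j$ and $3\le|\tau|\le9$ for $y\in J_{j'}$. The map $\tau\mapsto|\tau-i|^2/(\tau-i)^2$ from $\R$ to the unit circle is continuous and injective. So, for each $\omega$, the integrand in (\ref{Delta}) is at least $c\eta^{-2}$ on all of $J_j$ or on all of $J_{j'}$. Hence
\begin{equation}\label{minb}
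\min\{\mu(J_j),\mu(J_{j'})\}\le C\int_{J_j}\Delta(E+i\eta)\,dE.
\end{equation}
Put $m_k(y)=\mu((y-8\eta,y+8\eta))$. If $y\in J_j$ and $\mu(J_j)>0$, then
$$1-\frac{m_{k+1}(y)}{m_k(y)}\le\sum_{4\le|j-j'|\le8}\min\Big\{1,\frac{\mu(J_{j'})}{\mu(J_j)}\Big\}.$$
By (\ref{minb}), the $\mu$-integral of the left hand side over $I_1$ is at most $CD_\eta$ for large $k$. Under the assumption of (\ref{crit}), the product of the ratios $m_{k+1}(y)/m_k(y)$ thus has a positive limit for $\mu$-a.e.\ $y\in I_1$. Every such $y$ is an atom, which proves (\ref{crit}).

Next we show that
\begin{equation}\label{static}
\E D_\eta\le C\eta^{1-s}.
\end{equation}
The ratio $\kappa(z)=\Delta(z)/\im G(z)$ is unchanged when $G$ is replaced by $-1/G$. By (\ref{rank1}) it does not depend on $V_o$, and $\int\im G(z)\,dV_o=\pi$. Therefore
$$\E\Delta(z)\le C\E\kappa(z)\le C\E[\kappa(z);|V_o|\le1].$$
Taking $\omega=1$ in (\ref{Delta}) gives
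$$\kappa(z)\le2\eta^2\int\frac{\mu(dy)}{|y-z|^4}\Big/\int\frac{\mu(dy)}{|y-z|^2}.$$
Let $|V_o|\le1$ and $E\in I_2$. By Jensen's inequality the denominator is at least $\|(H-z)\delta_o\|^{-2}\ge c$. It is also at least $w_y|y-z|^{-2}$ for each atom $y$. Since $\mu$ is almost surely pure point in $I$,
$$\kappa(z)\le C\eta^2+C\sum_{y\in I}\frac{\eta^2}{|y-z|^2}\cdot\frac{w_y}{\eta^2+w_y}.$$
The last factor is at most $\eta^{-s}w_y^{s/2}$. Integrating in $E$ and applying (\ref{cor2}), we obtain (\ref{static}).

We now estimate the variation in time. Fix $\varepsilon>0$, set $h=\eta^{2+4\varepsilon}$, and cover $[0,T]$ by the intervals $[t_0,t_0+h]$ with $t_0\in h\Z\cap[0,T]$. On such an interval
$$W_x:=\sup_t|V_x(t)-V_x(t_0)|\le h|V_x(t_0)|+\sqrt h\,\zeta_x,$$
where the $\zeta_x$ are independent of $V(t_0)$ and each of their moments is bounded uniformly in $x$ and $h$. Let $R_t=(H(t)-z)^{-1}$, $R=R_{t_0}$ and
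$$p_x=\eta\int_{I_2}\big(|R\delta_o(x)|^2+\eta^2|R^2\delta_o(x)|^2\big)\,dE.$$
We have $\eta\int_\R\|R_tu\|^2dE=\pi\|u\|^2$ for every $u$, and $V(t_0)R^j\delta_o=R^jH(t_0)\delta_o-AR^j\delta_o$. Hence
$$\sum_xp_x\le2\pi,\qquad\sum_xV_x(t_0)^2p_x\le C(1+V_o(t_0)^2).$$
Conditioning on $V(t_0)$ and using Minkowski's inequality, we find that the $L^q$ norm of $\sum_xW_x^2p_x$ is at most $C_qh$ for every $q<\infty$. In particular, $WR\delta_o$ and $WR^2\delta_o$ belong to $\ell^2$ for a.e.\ $E\in I_2$. For such $E$, and with $Z=V(t)-V(t_0)$,
$$(R_t-R)\delta_o=-R_tZR\delta_o,\qquad(R_t^2-R^2)\delta_o=-R_t^2ZR\delta_o-R_tZR^2\delta_o.$$
Thus $|G_t-G_{t_0}|+\eta|G_t'-G_{t_0}'|\le\|R_t\delta_o\|(2\|WR\delta_o\|+\eta\|WR^2\delta_o\|)$. By the Cauchy-Schwarz inequality, the integral of this over $I_2$ is at most $C\eta^{-1}(\sum_xW_x^2p_x)^{1/2}$, a variable whose $L^q$ norms are $O(\eta^{2\varepsilon})$. The Borel-Cantelli lemma shows that almost surely, for all large $k$, all $t_0$ and all $t\in[t_0,t_0+h]$,
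\begin{equation}\label{cont}
\int_{I_2}\big(|G_t-G_{t_0}|+\eta|G_t'-G_{t_0}'|\big)(E+i\eta)\,dE\le\eta^\varepsilon.
\end{equation}

Suppose that $\mu$ has a continuous part in $I_1$ at time $t$. By (\ref{crit}), $D_\eta(t)\ge2\eta^\varepsilon$ for infinitely many $k$. By (\ref{cont}), $t$ then lies for infinitely many $k$ in an interval $[t_0,t_0+h]$ with $D_\eta(t_0)\ge\eta^\varepsilon$. By (\ref{static}), the expected number of these intervals is at most $Ch^{-1}\eta^{1-s-\varepsilon}$. The set of such $t$ therefore has dimension at most $1-(1-s-\varepsilon)/(2+4\varepsilon)$, almost surely. Let $\varepsilon\to0$ and $s\to s(I)$.
\end{pf}

We turn to lower bounds. For $0\le s<1$, call a closed set $Z\subset\R$ {\it $s$-porous} if for a.e.\ $a\in Z$ there are numbers $r_k\to0$ and non-empty open intervals $J_k$ with
$$J_k\subset(a-r_k,a+r_k)\setminus Z,\qquad r_k=O(|J_k|^s).$$
A closed nowhere dense set is $0$-porous. By Fatou's lemma, the sets
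$$L_{x,M}=\Big\{E\in\R:\int\frac{\nu_x(dy)}{(y-E)^2}\le M\Big\}$$
are closed.

The next proof uses three ideas from earlier work. The passage from $L_{x,M}$ to the values of $V_x$ is that of \cite{Go,DMS}. The dimension is tested against the range of a stable subordinator, as in \cite{Ha}. A hitting property of an infinite dimensional process is derived from the energy in a single coordinate, as is done for gradient forms in \cite{Sch} and \cite[Theorem 2.4]{FS}.

\begin{thm}\label{lower}
Let $I'\subset I$ be an open interval and $0\le s<1$. Suppose that almost surely $L_{o,M}\cap I_1$ is $s$-porous for every $M$ and every compact interval $I_1\subset I'$. Then almost surely
$$\dim\big(\Tsc(I')\cap(t_1,t_2)\big)\ge\frac{1+s}2\quad\mbox{for all }0\le t_1<t_2.$$
\end{thm}

\begin{pf}
Fix $\beta\in((1-s)/2,1)$. Let $S$ be a $\beta$-stable subordinator independent of $(V(t))$, and set $Y_u=V(S_u)$. Denote the semigroups of $V(\cdot)$ and $Y$ on $L^2(\Omega)$ by $U_t$ and $Q_u$. By the spectral theorem, the Dirichlet form of $Y$ is a constant multiple of
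$${\cal E}(f)=\int_0^\infty\langle f-U_tf,f\rangle\,t^{-1-\beta}\,dt.$$
Call a closed set $F\subset\Omega$ {\it negligible} if every bounded measurable $f$ that vanishes off $F$ and has ${\cal E}(f)<\infty$ is zero a.e. Closed null sets are negligible.

Let $\chi$ be a real unit vector, $x$ a site with $\chi(x)\ne0$, and $I_1\subset I'$ a compact interval. Let $F=F(\chi,x,I_1)$ be the set of $V$ for which $H$ has a real unit eigenvector $\psi$ with eigenvalue in $I_1$ and
\begin{equation}\label{near}
\|\psi-\chi\|\le|\chi(x)|/4.
\end{equation}
This set is closed. Indeed, (\ref{near}) is a positive lower bound on $\langle\psi,\chi\rangle$. Both this bound and the pointwise eigenvalue equation pass to weak limits, and normalizing the limit preserves the bound.

We claim that $F$ is negligible. Fix the coordinates other than $V_x$, and let $Z$ be the set of values of $V_x$ for which $V\in F$. If $a,a'\in Z$ have eigenpairs $(E,\psi)$ and $(E',\psi')$ as above, then
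$$(E-E')\langle\psi,\psi'\rangle=(a-a')\psi(x)\psi'(x).$$
Here $\langle\psi,\psi'\rangle\ge7/8$ and $\psi(x)\psi'(x)\ge\chi(x)^2/2$. So $a\mapsto E$ is a well-defined increasing bi-Lipschitz map on $Z$, and it extends to such a map of $\R$ onto $\R$. The eigenvalue equation on $X\setminus\{x\}$ gives $\int(y-E)^{-2}\nu_x(dy)\le\psi(x)^{-2}$. Hence the image of $Z$ lies in $L_{x,M}\cap I_1$ with $M=2/\chi(x)^2$. By our assumption and homogeneity, $Z$ is $s$-porous for a.e.\ choice of the other coordinates.

Now let $f$ be bounded, zero off $F$, and of finite energy. Let $U^x_t$ be the semigroup that moves only $V_x$. Then $U_t$ is the product of $U_t^x$ and a non-negative contraction commuting with it, so that
$$\langle f-U_t^xf,f\rangle\le\langle f-U_tf,f\rangle.$$
For $a,b$ in a bounded set and $|a-b|^2\le t\le2|a-b|^2$, the transition density of $V_x$ from $a$ to $b$ is at least $ct^{-1/2}$. Thus, for a.e.\ choice of the other coordinates, and with $f$ viewed as a function of $V_x$, the function
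$$e(a)=\int_{|b-a|\le1}\frac{(f(a)-f(b))^2}{|a-b|^{1+2\beta}}\,db$$
is locally integrable. Let $a\in Z$ be a Lebesgue point of $e$ and $f$ that admits intervals $J_k$ as in the definition of porosity. Put $B_k=(a-r_k,a+r_k)$ and write $f_J$ for the mean of $f$ over $J$. If $J_k\subset J\subset J'\subset B_k$ are intervals with $|J'|\le2|J|$, then for large $k$
$$|f_J-f_{J'}|^2\le C|J|^{2\beta-1}\int_{B_k}e\le C|J|^{2\beta-1}r_k\le C|J|^{2\beta-1+s}.$$
We have $f_{J_k}=0$ and $2\beta-1+s>0$. Passing from $J_k$ to $B_k$ by successive doublings, we get $|f_{B_k}|\le Cr_k^{(2\beta-1+s)/2}$. Hence $f(a)=0$, and the claim follows.

Let $\Omega_0$ be the set of $V$ for which the spectrum of $H$ contains $I'$ and has no absolutely continuous part in $I'$. It has full measure. Convergence in $\Omega$ implies strong resolvent convergence, so $\Omega_0$ is a $G_\delta$ set by \cite[Theorems 1.2 and 1.3]{Si}. Moreover, the set of $V$ for which $H$ has an eigenvalue in $I'$ is covered by countably many sets $F(\chi,x,I_1)$. We have thus found negligible sets $F_1,F_2,\dots$ such that $t\in\Tsc(I')$ whenever $V(t)\notin\bigcup_jF_j$.

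Let $F$ be negligible. Put $\tau=\inf\{u>0:Y_u\notin F\}$ and $\varphi(V)=\E[e^{-\tau}\,|\,Y_0=V]$. By right continuity, $\varphi=1$ off $F$. By the Markov property, $e^{-u}Q_u\varphi\le\varphi$. Hence
$$\langle\varphi-Q_u\varphi,\varphi\rangle\le\langle\varphi-e^{-u}Q_u\varphi,\varphi\rangle\le\langle\varphi-e^{-u}Q_u\varphi,1\rangle\le u.$$
So ${\cal E}(1-\varphi)<\infty$, and therefore $\varphi=1$ a.e. By stationarity, $Y$ almost surely visits the complement of each $F_j$ during every open time interval.

Let ${\cal R}$ be the closed range of $S$. An open interval that meets ${\cal R}$ contains $S_u$ for all $u$ in some open interval. Thus each set $\{t\in{\cal R}:V(t)\notin F_j\}$ is open and dense in ${\cal R}$. By Baire's theorem, $\Tsc(I')\cap{\cal R}$ is almost surely dense in ${\cal R}$.

Finally, fix rational $0<t_1<t_2$. The generalized arcsine law (cf.\ \cite[Chapter III]{Be}) shows that ${\cal R}$ meets $(t_1,t_2)$ with positive probability, and that it meets a subinterval of length $h$ with probability at most $Ch^{1-\beta}$. By Fubini's theorem, for a.e.\ path of $V$ the set $\Tsc(I')\cap(t_1,t_2)$ is hit by ${\cal R}$ with positive probability. Its $(1-\beta)$-dimensional Hausdorff measure is therefore positive. Let $\beta$ decrease to $(1-s)/2$.
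\end{pf}

\begin{thm}\label{lattice}
Let $X=\Z^d$ and assume (\ref{FM}). Then the following hold almost surely.

\noindent (i) For all $0\le t_1<t_2$,
$$\dim\big(\Tc(I)\cap(t_1,t_2)\big)=\dim\big(\Tsc(I)\cap(t_1,t_2)\big)=\frac12 .$$

\noindent (ii) For every $t\ge0$, the spectral measures of $H(t)$ in $I$ are carried by a set of Hausdorff dimension zero.
\end{thm}

\begin{pf}
Spheres in $\Z^d$ grow polynomially, so (\ref{FM}) and H\"older's inequality give $s(I)=0$. The upper bound in (i) is then Theorem \ref{upper}.

If $\nu_o$ vanishes on an open interval, then the right hand side of (\ref{rank1}) is real analytic and strictly decreasing there, and the interval contains at most one point of the support of $\mu_o$. By (c), the support of $\nu_o$ is therefore $\R$ almost surely. If $L_{o,M}$ contained a bounded open interval $J$, integration of its defining inequality over $J$ would give $\nu_o(J)=0$. Hence $L_{o,M}$ is nowhere dense, and Theorem \ref{lower} applies with $s=0$ and $I'=I$. This proves (i).

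For (ii) we keep the notation of the proof of Theorem \ref{upper} and take $\varepsilon=1/2$. Call an atom $y\in I$ of $\mu$ at time $t_0$ central if $\sum_{|x|\le k^2}P_y(x,o)^2\ge w_y/2$. The vectors $w_y^{-1/2}P_y\delta_o$ are orthonormal, so there are at most $Ck^{2d}$ central atoms. The other atoms in $I$ have total mass at most
$$2\sum_{|x|>k^2}\sum_{y\in I}P_y(x,o)^2,$$
whose expectation is at most $Ce^{-ck^2}$ by (\ref{cor1}) and (\ref{FM}). Almost surely this mass is at most $\eta$ for all large $k$ and all $t_0$.

Fix $t\in[0,T]$, and for each $k$ choose $t_0$ with $t\in[t_0,t_0+h]$. Let $O_k$ and $O_k'$ be the neighborhoods of radii $\sqrt\eta$ and $2\sqrt\eta$ of the set of central atoms. Then
$$\int_{I_2\setminus O_k}\im G_{t_0}(E+i\eta)\,dE\le C\sqrt\eta,$$
and by (\ref{cont}) the same holds for $G_t$. Since $\int_{y-\eta}^{y+\eta}\eta|y-z|^{-2}dE=\pi/2$, we get $\mu(I_1\setminus O_k')\le C\sqrt\eta$ at time $t$, for large $k$. By the Borel-Cantelli lemma, the restriction of $\mu$ to $I_1$ is carried by $\limsup_kO_k'$. This set has dimension zero, because $O_k'$ is a union of at most $Ck^{2d}$ intervals of length $4\cdot2^{-k/2}$. Homogeneity and a countable union complete the proof.
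\end{pf}

\begin{rem}
A perturbation of rank one, as in \cite{Go,DMS,DJLS}, leaves the measure $\nu_o$ fixed. Here that measure moves too. Theorem \ref{lattice} shows that the spectral measures are still zero dimensional, as they are in \cite{DJLS}, while the exceptional set acquires a dimension that is independent of $d$, $\lambda$ and $I$. The part of the argument that removes the eigenvalues does not use (\ref{FM}). Hence, for every $d$ and every $\lambda>0$, the times at which $H(t)$ has no eigenvalue at all form a set of dimension at least $1/2$.
\end{rem}

\section{Tree Model}

In this section $X$ is the regular tree, rooted at $o$. We verify the assumption of Theorem \ref{lower}, on a suitable subinterval of $I$, for every $s<s(I)$.

For $v\ne o$, let $X_v$ consist of $v$ and its descendants, and let $H_v$ be the restriction of $H$ to $X_v$. Let $\mu^v$ be the spectral measure of $H_v$ and $\delta_v$, and set
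$$\Gamma_v(z)=\int\frac{\mu^v(dy)}{y-z},\qquad N_v(E)^2=\int\frac{\mu^v(dy)}{(y-E)^2}.$$
The laws of these objects do not depend on $v$. Let $I_0$ be the set of $E\in I$ at which (\ref{FM}) holds and, almost surely, all boundary values $G(x,y;E)$ and $\Gamma_v(E)$ are finite and non-zero. Then $|I\setminus I_0|=0$. For $E\in I_0$ we have
\begin{equation}\label{l2}
\E\|G(\cdot,x;E)\|^\sigma\le C.
\end{equation}
Define, for $x\neq o$,
$$\psi_E=\frac{G(\cdot,o;E)}{G(o,o;E)},\qquad\xi_x=G(\cdot,x;E)-G(o,x;E)\psi_E.$$
These vectors are in $\ell^2$. They satisfy $\psi_E(o)=1$, $\xi_x(o)=0$ and
\begin{equation}\label{offo}
(H-E)\psi_E=0,\quad(H-E)\xi_x=\delta_x\qquad\mbox{on }X\setminus\{o\}.
\end{equation}
Restrict (\ref{offo}) to $X_v$, where $v$ is a child of $o$. The second equation and (b) show that $H_v$ almost surely has pure point spectrum in $I$. The first shows that $N_v(E)\le\|\psi_E\|<\infty$. In particular, $\Gamma_v(E)$ is real and $|\Gamma_v(E)|\le N_v(E)$.

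Consider a descending path $v_0,\dots,v_n$. The children of $v_j$ that are not on the path will be called its side children. Put
$$b_j(E)=V_{v_j}-E-\sum_{w}\Gamma_w(E),\qquad T_j(E)=\begin{pmatrix}-b_j(E)&-1\\1&0\end{pmatrix},$$
where $w$ runs over the side children of $v_j$. The variables $b_j(E)$ are independent. They are identically distributed for $j<n$ and $v_j\ne o$, and we denote by $\Pi_\ell(E)$ a product of $\ell$ consecutive matrices of this kind.

By (\ref{rank1}), $1/\Gamma_w(E)$ has a bounded density, so $\Gamma_w(E)$ has a density bounded by $Cy^{-2}$. A bound of this form is preserved under independent sums, and the density of $V_{v_j}$ is bounded. Hence
\begin{equation}\label{dens}
b_j(E)\mbox{ has a density bounded by }C(1+y^2)^{-1},\mbox{ uniformly in }E\in I_0.
\end{equation}
The same is true of $1/G(o,o;E)$. Together with (\ref{l2}), this gives
\begin{equation}\label{tight}
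\sup_{E\in I_0}\PP(N_v(E)>M)\le CM^{-\sigma/2}.
\end{equation}
Since $|\Gamma_v(E)-\Gamma_v(E')|\le|E-E'|N_v(E)N_v(E')$, each $\Pi_\ell$ is continuous in probability on $I_0$.

If $v_0=o$, elimination of the side subtrees shows that $\pm1/G(o,v_n;E)$ is the determinant of the tridiagonal matrix with diagonal $b_0,\dots,b_n$ and off-diagonal entries $1$. Thus
\begin{equation}\label{det}
|G(o,v_n;E)|^{-1}=|(T_n\cdots T_0)_{11}|\le\prod_{j=0}^n(1+|b_j|).
\end{equation}

The next result produces eigenvalues close to a given energy whose weight at the root is not too small. Resonances along atypical paths were counted by a second moment method in \cite{AW1}, where they yield absolutely continuous spectrum. Here they are counted inside the localized regime, with the help of Minami's estimate \cite{Mi} (cf.\ also \cite{AW2}). It states that for $x\ne y$ and $\im z>0$, the average over $V_x$ and $V_y$ of
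$$\det\big(\im G(u,u';z)\big)_{u,u'\in\{x,y\}}$$
is at most $\pi^2\|\rho\|_\infty^2$. This holds on any subgraph.

\begin{pro}\label{res}
Let $0<s<s(I)$ and $B\ge1$. There exist an open interval $I'\subset I$ and constants $\gamma\ge1$, $\alpha\ge s\gamma+B$ and $c>0$ such that, for each $E\in I'$ and all large $m$,
$$\PP\big(\mu^v\mbox{ has an atom of mass at least }e^{-2(\gamma+1)m}\mbox{ within }e^{-\alpha m}\mbox{ of }E\big)\ge c\,16^{-m}.$$
\end{pro}

\begin{pf}
Choose $s<s_1<s_2<s(I)$. If $\Phi_n(s_1,E)$ were bounded over $n\ge0$ and $E\in I_0$, then (\ref{FM}) and H\"older's inequality would give $\Phi_n(s_2,E)\le Ce^{-cn}$, contrary to $s_2<s(I)$. By (\ref{dens}),
$$\E|a\,b_j+a'|^{-s_1}\le C\max\{|a|,|a'|\}^{-s_1}\quad\mbox{for real }a,a'.$$
We apply this to $b_0$ and then to $b_n$ in (\ref{det}), and obtain $\Phi_n(s_1,E)\le CK^n\E\|\Pi_{n-1}(E)\|^{-s_1}$ for $n\ge1$. As $\|\Pi_\ell\|\ge1$, it follows that
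$$\sum_{\gamma\ge1}e^{-s_1\gamma}K^\ell\,\PP(\|\Pi_\ell(E)\|<e^\gamma)$$
is unbounded over $\ell\ge1$ and $E\in I_0$. Since $s<s_1$, there are $\ell,\gamma\ge1$ and $E_0\in I_0$ with
$$e^\alpha:=K^\ell p\ge e^{s\gamma+B},\qquad p:=\PP(\|\Pi_\ell(E_0)\|<e^\gamma).$$

A {\it block} of a descending path in $X_v$ consists of $\ell$ consecutive vertices, not including the last vertex of the path, together with their side subtrees. Call $v_j$ {\it tame} at $E$ if $N_w(E)\le M_1$ for its side children $w$ and $|b_j(E)|\le M_1$. Call a block {\it good} at $E$ if its $\ell$ path vertices are tame and the product of its matrices has norm less than $e^\gamma$. We make three choices.

First, by (\ref{dens}) and (\ref{tight}), we fix $M_1\ge2$ so that for every $E\in I_0$ the path vertices of a block are all tame with probability at least $1-p/10$. Second, by continuity in probability, we fix an open interval $I'\subset I$ around $E_0$ such that
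$$\PP\big(\|\Pi_\ell(E_0)\|<e^\gamma\le\|\Pi_\ell(E)\|\big)\le p/10,\quad E\in I'\cap I_0.$$
Third, we fix an event ${\cal C}$ whose symmetric difference with $\{\|\Pi_\ell(E_0)\|<e^\gamma\}$ has probability at most $p/10$, and which depends only on the sites of the block within some distance $\ell_0\ge1$ of its path. All blocks are isomorphic, so ${\cal C}$ can be transported to each of them. With $q=\PP({\cal C})$ we have
\begin{equation}\label{pq}
p/2\le\PP({\cal C}\mbox{ holds and the block is good at }E)\le q\le2p,\quad E\in I'\cap I_0.
\end{equation}

Fix $E\in I'$. Put $r=e^{-\alpha m}$, $J=[E-r,E+r]$ and $n=m\ell+\ell_0$, where $m$ is so large that $J\subset I'$. For a site $x$ that lies $n$ generations below $v$, let $v=v_0,\dots,v_n=x$ be the path to $x$, and divide its first $m\ell$ vertices into $m$ blocks. Let ${\cal S}$ be the set of those $x$ for which ${\cal C}$ holds in all $m$ blocks. This set does not depend on the potential in generation $n$.

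Say that $x$ is {\it admissible} at $E'\in J$ if the following conditions hold.

\medskip
\noindent (1) $x\in{\cal S}$ and the $m$ blocks are good at $E'$.

\noindent (2) The vertices $v_{m\ell},\dots,v_{n-1}$ are tame at $E'$, and $N_w(E')\le M_1$ for all children $w$ of $x$.

\noindent (3) $|u_{n-1}|\le|u_n|$, where $u_{-1}=0$, $u_0=1$ and $u_{j+1}=-b_j(E')u_j-u_{j-1}$.
\medskip

\noindent These conditions do not involve $V_x$. Given $u_{n-1}$ and $u_{n-2}$, condition (3) holds for a set of values $b_{n-1}\in[-2,2]$ of length at least $2$. If the side children of $v_{n-1}$ satisfy $N_w(E')\le M_1$, then $b_{n-1}$ falls in this set with probability at least $c$, conditionally on all coordinates except $V_{v_{n-1}}$. Different blocks, and the remaining vertices with their side subtrees, involve disjoint sets of sites. So (\ref{pq}) gives
\begin{equation}\label{adm}
\PP(x\mbox{ is admissible at }E')\ge c(p/2)^m,\quad E'\in J\cap I_0.
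\end{equation}

Let $\tilde\mu_x$ be the spectral measure of $H_v$ and $\delta_x$. Suppose that $E'$ is an atom of $\tilde\mu_x$ at which $x$ is admissible. Then
$$\psi=\lim_{\eta\downarrow0}(-i\eta)(H_v-E'-i\eta)^{-1}\delta_x$$
is an eigenvector with $\psi(x)\ne0$. If $w$ is a side child of $v_j$, then the restriction of $(H_v-z)^{-1}\delta_x$ to $X_w$ is its value at $v_j$ times $-(H_w-z)^{-1}\delta_w$. In the limit,
$$\psi(w)=-\Gamma_w(E')\psi(v_j),\qquad\|\psi|_{X_w}\|=N_w(E')|\psi(v_j)|.$$
The eigenvalue equation now gives $\psi(v_j)=u_j\psi(v)$ for $j\le n$, and at $x$ it gives
$$V_x=E'+\sum_w\Gamma_w(E')-u_{n-1}/u_n,$$
where $w$ runs over the children of $x$. By (1) and (2), $|u_j|\le Ce^{\gamma m}$ for $j\le n$. We conclude that, for large $m$,
\begin{equation}\label{mass}
|V_x|\le C,\qquad\mu^v(\{E'\})\ge\frac{\psi(v)^2}{\|\psi\|^2}\ge\frac cn\,e^{-2\gamma m}\ge e^{-2(\gamma+1)m}.
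\end{equation}

Let $J_x$ be the set of $E'\in J$ at which $x$ is admissible, and put $\Xi=\sum_x\tilde\mu_x(J_x)$. The spectrum of $H_v$ in $I$ is almost surely pure point. By (\ref{mass}), it therefore suffices to show that $\PP(\Xi>0)\ge c16^{-m}$. For the same reason, $\tilde\mu_x(J_x)=0$ almost surely on the event $|V_x|>C$. Since $\rho$ is bounded below on $[-C,C]$, (a) and (\ref{adm}) yield
\begin{equation}\label{first}
\E\,\Xi\ge c\sum_x\E|J_x|\ge c\,rK^n(p/2)^m\ge c\,2^{-m}.
\end{equation}

Let $P_J$ be the spectral projection of $H_v$ on $J$, and put $\Theta=\sum_{x\in{\cal S}}P_J(x,x)\ge\Xi$. From $\sum_yP_J(x,y)^2=P_J(x,x)$ we get
$$\Theta^2\le\Theta+\sum_{x,y\in{\cal S},\,x\ne y}\big(P_J(x,x)P_J(y,y)-P_J(x,y)^2\big).$$
As operators, $P_J\le2r\im(H_v-E-ir)^{-1}$, and the determinant is monotone on non-negative matrices. Hence (a) and Minami's estimate give
\begin{equation}\label{second}
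\E\,\Xi^2\le C\big(r\,\E\#{\cal S}+r^2\,\E(\#{\cal S})^2\big).
\end{equation}
There are at most $K^{2n-j}$ pairs $x,y$ whose last common ancestor is $j$ generations below $v$. For such a pair, the blocks of $y$ that start more than $j+\ell_0$ generations below $v$ are independent of the event $x\in{\cal S}$. There are at least $m-1-(j+\ell_0)/\ell$ of them. Since $1<e^\alpha/2\le K^\ell q\le2e^\alpha$,
$$\E(\#{\cal S})^2\le\sum_{j=0}^nK^{2n-j}q^{2m-1-(j+\ell_0)/\ell}\le C(K^\ell q)^{2m}\le C4^mr^{-2}.$$
Thus $\E\,\Xi^2\le C4^m$ by (\ref{second}). Together with (\ref{first}), this gives $\PP(\Xi>0)\ge(\E\,\Xi)^2/\E\,\Xi^2\ge c16^{-m}$.
\end{pf}

\begin{thm}\label{tree}
Let $X$ be the regular tree and assume (\ref{FM}). Then $0<s(I)<1$, and almost surely
$$\dim\big(\Tc(I)\cap(t_1,t_2)\big)=\frac{1+s(I)}2\quad\mbox{for all }0\le t_1<t_2.$$
Moreover, for every $s\in(0,s(I))$ there is an open interval $I'\subset I$ such that almost surely $\dim(\Tsc(I')\cap(t_1,t_2))\ge(1+s)/2$ for all $0\le t_1<t_2$.
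\end{thm}

\begin{pf}
Let $L$ be the supremum of $\E\log(1+|b_j(E)|)$ over $E\in I_0$, all paths and all $j$. It is finite by (\ref{dens}). By (\ref{det}) and Jensen's inequality, $\Phi_n(s,E)\ge K^ne^{-s(n+1)L}$. Hence
\begin{equation}\label{pos}
s(I)\ge\frac{\log K}L>0.
\end{equation}
In view of Theorem \ref{upper}, it remains to prove the last assertion.

By (\ref{dens}) and (\ref{det}), $\E|G(o,x;E)|^{-1/2}\le C^{|x|+1}$. Also $\|\xi_x\|\le(1+\|\psi_E\|)\|G(\cdot,x;E)\|$. By (\ref{l2}), Markov's inequality and the Borel-Cantelli lemma, there is a constant $\Lambda>0$ such that for each $E\in I_0$, almost surely,
\begin{equation}\label{Lambda}
|\psi_E(x)|\ge e^{-\Lambda|x|}\quad\mbox{and}\quad\|\xi_x\|\le e^{\Lambda|x|}\quad\mbox{for all but finitely many }x.
\end{equation}

Fix $s\in(0,s(I))$, apply Proposition \ref{res} with $B=10\Lambda+1$, and let $E\in I'\cap I_0$. The operators $H_v$ with $|v|=5m+1$ are independent, and there are at least $32^m$ of them. The probability that none of them has an atom as in Proposition \ref{res} is at most $\exp(-c2^m)$. So almost surely, for all large $m$, there are a vertex $v$ with $|v|=5m+1$ and a number $E_m$ with
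$$|E_m-E|\le e^{-\alpha m},\qquad\mu^v(\{E_m\})\ge e^{-2(\gamma+1)m}.$$
Let $x$ be the parent of $v$.

Suppose that $E'\in L_{o,M}$ and $|E'-E|\le2e^{-\alpha m}$. By the definition of $L_{o,M}$, there is a vector $\psi'$ with
$$\psi'(o)=1,\qquad\|\psi'\|^2\le1+M,\qquad(H-E')\psi'=0\ \mbox{ on }X\setminus\{o\}.$$
Both $\xi_x$ and $\psi'-\psi_E$ vanish at $o$. So (\ref{offo}) and the symmetry of $H$ give
$$\psi'(x)-\psi_E(x)=(E'-E)\sum_y\xi_x(y)\psi'(y).$$
Since $\alpha\ge10\Lambda+1$, it follows from (\ref{Lambda}) that $|\psi'(x)|\ge\frac12e^{-5\Lambda m}$ for large $m$. On $X_v$ we have $(H_v-E')\psi'=-\psi'(x)\delta_v$. Projecting onto the eigenspace of $E_m$, we get
$$|E_m-E'|\sqrt{1+M}\ge|\psi'(x)|\,\mu^v(\{E_m\})^{1/2}\ge\tfrac12e^{-(5\Lambda+\gamma+1)m}.$$

Hence $L_{o,M}$ misses the open interval $J_m$ with center $E_m$ and radius
$$\min\Big\{e^{-\alpha m},\ \frac{e^{-(5\Lambda+\gamma+1)m}}{2\sqrt{1+M}}\Big\}.$$
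This interval lies within distance $2e^{-\alpha m}$ of $E$. Since $s(5\Lambda+\gamma+1)\le s\gamma+B\le\alpha$, we have $e^{-\alpha m}=O(|J_m|^s)$. By Fubini's theorem, almost surely such intervals exist for a.e.\ $E\in I'$ and every $M$. The assumption of Theorem \ref{lower} is therefore satisfied, and the last assertion follows.
\end{pf}

\begin{rem}
The proof of the lower bound in Theorem \ref{lattice} (i) also works on the tree, where it gives $\dim\Tsc(I)\ge1/2$. The additional term $s(I)/2$ in $\dim\Tc(I)$ comes from the exponential number of distant sites with which an eigenvector can resonate. In the physics literature, the threshold $q^*$ for summability of $|\psi|^{2q}$ on tree-like graphs is predicted to reach $1/2$ at the mobility edge (cf.\ \cite{GM}). The analogous threshold here is $s(I)/2$. This suggests that $\dim\Tc(I)$ tends to $1$ as $I$ approaches a mobility edge. We have not proved this.
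\end{rem}

We end with the behavior at large disorder, where the dimension approaches the lattice value at a logarithmic rate.

\begin{pro}
Fix $K\ge2$ and a bounded open interval $I$. For all large $\lambda$, condition (\ref{FM}) holds on the tree, and almost surely
$$\dim\Tc(I)=\frac12+\frac{\log K}{2\log\lambda}+O\big((\log\lambda)^{-2}\big).$$
\end{pro}

\begin{pf}
For $0<s\le1/2$ and complex $a$ we have $\E|V_x-a|^{-s}\le\E|V_x|^{-s}\le(C/\lambda)^s$, with an absolute constant $C$. Along a descending path from $o$,
$$G(o,v_n;z)=(-1)^nG(o,o;z)\prod_{j=1}^n\Gamma_{v_j}(z).$$
We integrate successively over $V_o,V_{v_1},\dots,V_{v_n}$, using (\ref{rank1}), and apply Fatou's lemma. This gives $\Phi_n(s,E)\le2K^n(C/\lambda)^{s(n+1)}$. So for large $\lambda$ condition (\ref{FM}) holds with $\sigma=1/2$, and $s(I)\le\log K/\log(\lambda/C)$.

On the other hand, $\PP(|\Gamma_w(E)|>y)\le C/y$ uniformly in $\lambda\ge1$. The constant $L$ in (\ref{pos}) is therefore at most $\log\lambda+C$, and $s(I)\ge\log K/(\log\lambda+C)$. The result now follows from Theorem \ref{tree}.
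\end{pf}

\begin{thebibliography}{99}
\small
\bibitem{AL} A. Aggarwal and P. Lopatto, Mobility edge for the Anderson model on the Bethe lattice. arXiv:2503.08949.
\bibitem{Ai} M. Aizenman, Localization at weak disorder: some elementary bounds. {\it Rev. Math. Phys.} 6 (1994), 1163--1182.
\bibitem{AM} M. Aizenman and S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation. {\it Comm. Math. Phys.} 157 (1993), 245--278.
\bibitem{AW1} M. Aizenman and S. Warzel, Resonant delocalization for random Schr\"odinger operators on tree graphs. {\it J. Eur. Math. Soc.} 15 (2013), 1167--1222.
\bibitem{AW2} M. Aizenman and S. Warzel, {\it Random Operators}. Amer. Math. Soc., 2015.
\bibitem{An} P. W. Anderson, Absence of diffusion in certain random lattices. {\it Phys. Rev.} 109 (1958), 1492--1505.
\bibitem{BHPS} I. Benjamini, O. H\"aggstr\"om, Y. Peres and J. E. Steif, Which properties of a random sequence are dynamically sensitive? {\it Ann. Probab.} 31 (2003), 1--34.
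\bibitem{Be} J. Bertoin, {\it L\'evy Processes}. Cambridge Univ. Press, 1996.
\bibitem{DEF} W. De Roeck, A. Elgart and M. Fraas, Derivation of Kubo's formula for disordered systems at zero temperature. arXiv:2203.03786.
\bibitem{DJLS} R. del Rio, S. Jitomirskaya, Y. Last and B. Simon, Operators with singular continuous spectrum, IV. Hausdorff dimensions, rank one perturbations, and localization. {\it J. Anal. Math.} 69 (1996), 153--200.
\bibitem{DMS} R. del Rio, N. Makarov and B. Simon, Operators with singular continuous spectrum, II. Rank one operators. {\it Comm. Math. Phys.} 165 (1994), 59--67.
\bibitem{FS} S. Feng and W. Sun, Some diffusion processes associated with two parameter Poisson-Dirichlet distribution and Dirichlet process. {\it Probab. Theory Related Fields} 148 (2010), 501--525.
\bibitem{Fu} M. Fukushima, Basic properties of Brownian motion and a capacity on the Wiener space. {\it J. Math. Soc. Japan} 36 (1984), 161--176.
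\bibitem{GM} I. Garc\'{\i}a-Mata, J. Martin, R. Dubertrand, O. Giraud, B. Georgeot and G. Lemari\'e, Two critical localization lengths in the Anderson transition on random graphs. arXiv:1904.08869.
\bibitem{Go} A. Ya. Gordon, Pure point spectrum under 1-parameter perturbations and instability of Anderson localization. {\it Comm. Math. Phys.} 164 (1994), 489--505.
\bibitem{GKMR} P. Gumenyuk, M. Kourou, A. Moucha and O. Roth, Hyperbolic distortion and conformality at the boundary. arXiv:2410.13965.
\bibitem{Ha} J. Hawkes, On the Hausdorff dimension of the intersection of the range of a stable process with a Borel set. {\it Z. Wahrsch. Verw. Gebiete} 19 (1971), 90--102.
\bibitem{IU} O. Ivrii and M. Urba\'nski, Inner functions and laminations. arXiv:2405.02878.
\bibitem{JL} V. Jak\v si\'c and Y. Last, Spectral structure of Anderson type Hamiltonians. {\it Invent. Math.} 141 (2000), 561--577.
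\bibitem{Mi} N. Minami, Local fluctuation of the spectrum of a multidimensional Anderson tight binding model. {\it Comm. Math. Phys.} 177 (1996), 709--725.
\bibitem{Sch} B. Schmuland, A result on the infinitely many neutral alleles diffusion model. {\it J. Appl. Probab.} 28 (1991), 253--267.
\bibitem{Si} B. Simon, Operators with singular continuous spectrum, I. General operators. {\it Ann. of Math.} 141 (1995), 131--145.
\bibitem{SW} B. Simon and T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians. {\it Comm. Pure Appl. Math.} 39 (1986), 75--90.
\end{thebibliography}
\end{document}
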